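\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem{Que}{Question}

\newcommand{\Pq}{\mathbb{P}^{14}}
\newcommand{\Pqd}{{\mathbb{P}^{14}}^{\vee}}
\newcommand{\fer}{\mathrm{Fer}}

\begin{document}

\title{On Dolgachev's question and the theorem of Pacini and Testa}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pacini and Testa proved that Salmon's contravariant defines a rational self-map of degree~$15$ of the space of plane quartics. We give a short proof, by counting the branches of the inverse image of a line through the Fermat quartic. The same count produces a transposition in the monodromy group, so that we recover the full symmetric group without a computer. The argument works in every characteristic other than $2$ and~$3$.
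\end{abstract}

\bigskip

\noindent
{\small\textbf{Mathematics Subject Classification (2020)} 14H50, 14H45, 14N10.}

\medskip

\noindent
{\small\textbf{Keywords.} Plane quartics, contravariants, monodromy.}

\section*{Introduction}

Let $K$ be a field of characteristic different from $2$ and $3$. Our statements are geometric, so we take $K$ to be algebraically closed. Given a general plane quartic $C$, consider the lines that cut $C$ in four points with $j$-invariant zero. Their closure is a quartic $H_4(C)$ in the dual plane. This construction, Salmon's contravariant \cite[\S292]{Sal}, defines a rational map
\[
H_4\colon \Pq\dashrightarrow\Pqd .
\]
It is among the examples in Dolgachev's study \cite{Dol16} of self-maps of moduli spaces.

\begin{Que}[Dolgachev]
How many quartics does $H_4$ send to a general quartic of the dual plane?
\end{Que}

Pacini and Testa \cite[Theorem~2.4]{PT} showed that, in characteristic zero, the answer is $15$ and the monodromy group contains the alternating group $\mathfrak{A}_{15}$. They deduced that the induced self-map of the moduli space $\mathcal{M}_3$ also has degree $15$. With further computer calculations, they identified the monodromy group with $\mathfrak{S}_{15}$ and extended the value of the degree to characteristic at least $5$ \cite[Theorem~2.7 and Remark~3.2]{PT}. We prove all these statements over $K$, by hand, in Theorem~\ref{thm:main} and Corollary~\ref{cor:moduli}.

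The proof in \cite{PT}, the only earlier one known to us, computes the scheme-theoretic fiber over the Fermat quartic. An identity involving $\mathfrak{sl}_3$, derived there from a series of binomial identities, confines this fiber to a $\mathbb{P}^6$. The fiber has five points and the difficulty is that one of them is not reduced. The length is read from a Gr\"obner basis of $18$ forms in $7$ variables, whose verification by Buchberger's criterion is left to the reader. A flatness theorem then gives the degree, and Jordan's theorem on primitive groups gives $\mathfrak{A}_{15}$.

We take from \cite{PT} the choice of the Fermat quartic, the use of $\mathfrak{sl}_3$ to find the five points, and the observation that the monodromy group has order divisible by $11$. We reprove what we need. The new step is to study the inverse image of a general line through the Fermat quartic, instead of the non-reduced fiber. At the difficult point, the tangent cone of this curve is cut out by two pairs of lines in a projective plane. Hence the curve has four smooth branches there, and their ramification indices are visible in the equations. The degree is
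\[
15=(1+1+1+1)+(2+3+3+3).
\]
This sum is also the cycle type of a monodromy element, whose cube is a transposition. One count therefore replaces the Gr\"obner basis, the flatness theorem, Jordan's theorem and the computer calculations.

In Section~\ref{sec:id}, we derive Salmon's formulas for $H_4$ and the $\mathfrak{sl}_3$ identity. Both follow on writing a quartic as a sum of fourth powers, which is the classical symbolic method (see \cite[Section~3.4.2]{Dol12} and \cite[Section~4.6]{Ott}). In Section~\ref{sec:deg}, we find the five points, count the branches and prove the theorem.

\section{Identities for the contravariant}\label{sec:id}

Let $x=(x_1,x_2,x_3)$ and $u=(u_1,u_2,u_3)$ be dual coordinates. Throughout, $i,j,k$ denote distinct elements of $\{1,2,3\}$. For a quartic form $q(x)$, set
\[
H_4(q)=\tfrac1{48}\,q(\partial_x\times u)\,q(x),
\]
where $\times$ is the cross product. Up to the factor $\frac1{48}$, this is the definition in \cite{PT}. Since $4!$ is invertible in $K$, we can write $q=\sum_a(a\cdot x)^4$, with $a$ running through a finite list of vectors in $K^3$. Letting $b$, and later $c$, run through the same list, we have
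\begin{equation}\label{eq:det}
H_4(q)=\tfrac12\sum_{a,b}\det(a,b,u)^4 .
\end{equation}
In particular, the rational map $H_4$ is $PGL_3$-equivariant.

We name the coefficients of $q$ as follows:
\[
q=\sum_i r_i\,x_i^4+4\sum_{i\ne j}m_{ij}\,x_i^3x_j+6\sum_i s_i\,x_j^2x_k^2+12\sum_i t_i\,x_i^2x_jx_k .
\]
Thus $r_i$, $m_{ij}$, $s_i$, $t_i$ are the sums over $a$ of $a_i^4$, $a_i^3a_j$, $a_j^2a_k^2$, $a_i^2a_ja_k$. We write $R_i$, $M_{ij}$, $S_i$, $T_i$ for the corresponding coefficients of $H_4(q)$.

\begin{Lem}[Salmon]\label{lem:coef}
The coefficients of $H_4(q)$ are
\begin{align*}
R_i&=r_jr_k+3s_i^2-4m_{jk}m_{kj},\\
M_{ij}&=-r_km_{ji}-3s_it_k+3m_{kj}t_j+m_{jk}m_{ki},\\
S_i&=r_is_i+s_js_k+2t_i^2-2m_{ij}t_k-2m_{ik}t_j,\\
T_i&=2s_it_i-t_jt_k+m_{ji}m_{ki}-m_{jk}s_j-m_{kj}s_k .
\end{align*}
\end{Lem}

\begin{proof}
Put $p=a\times b$, so that $\det(a,b,u)=p\cdot u$. Exchanging $a$ and $b$ changes the sign of $p$. Hence \eqref{eq:det} expresses $R_1$, $M_{12}$, $S_3$, $T_1$ as the sums over $a,b$ of
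\[
a_2b_3\,p_1^3,\qquad a_3b_1\,p_1^3,\qquad a_3b_1\,p_1^2p_2,\qquad a_3b_1\,p_1^2p_3 .
\]
Expand these products, which have at most six terms each, and permute the indices.
\end{proof}

Note that $R_1$ is the quadratic invariant of the binary quartic $q(0,x_2,x_3)$. By equivariance, $H_4$ is indeed the map described in the Introduction.

For a quartic form $D(u)$, define the bilinear pairing
\[
\langle D,q\rangle=\tfrac1{24}D(\partial_x)\,q=\sum_c D(c).
\]
For a $3\times3$ matrix $\xi$, let $\partial_\xi$ be the derivation $(\xi u)\cdot\partial_u$. The next identity is equivalent to the quartic case of \cite[Theorem~1.4]{PT}.

\begin{Lem}\label{lem:lie}
If $\xi$ has trace zero, then $\langle\partial_\xi H_4(q),q\rangle=0$.
\end{Lem}

\begin{proof}
By \eqref{eq:det}, the pairing equals $2\sum_{a,b,c}\det(a,b,c)^3\det(a,b,\xi c)$. Average over the cyclic permutations of $a,b,c$ and use
\[
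\det(\xi a,b,c)+\det(a,\xi b,c)+\det(a,b,\xi c)=\operatorname{tr}(\xi)\det(a,b,c).\qedhere
\]
\end{proof}

\section{The degree and the monodromy}\label{sec:deg}

Let $X\subset\Pq\times\Pqd$ be the closure of the graph of $H_4$, and let $\pi\colon X\to\Pqd$ be the projection. The variety $X$ is irreducible and projective. We identify it with $\Pq$ wherever $H_4$ is defined. Set
\[
\fer=x_1^4+x_2^4+x_3^4,\qquad \fer'=u_1^4+u_2^4+u_3^4 .
\]
We begin with the elementary part of \cite[Theorem~2.1]{PT}.

\begin{Prop}\label{prop:five}
The points of $\pi^{-1}(\fer')$ are $\fer$ and the four quartics
\[
\fer+6\sum_i\epsilon_i\,x_j^2x_k^2,\qquad \epsilon_i=\pm1,\quad\epsilon_1\epsilon_2\epsilon_3=-1 .
\]
The map $H_4$ is defined at all five points and is \'etale at the last four.
\end{Prop}

\begin{proof}
The equations $\langle\partial_\xi D,q\rangle=0$, for $\operatorname{tr}\xi=0$, and $D\wedge H_4(q)=0$ hold for the pairs $(q,D)$ in the graph, and hence on $X$. Put $D=\fer'$. Taking $\partial_\xi=u_j\partial_{u_i}$ and $\partial_\xi=u_i\partial_{u_i}-u_j\partial_{u_j}$, we obtain $m_{ij}=0$ and $r_1=r_2=r_3=:r$. By Lemma~\ref{lem:coef}, the conditions $R_1=R_2=R_3$ and $M_{ij}=S_i=0$ now read
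\[
s_1^2=s_2^2=s_3^2,\qquad s_it_k=0,\qquad rs_i+s_js_k+2t_i^2=0 .
\]
All these equations hold on the fiber as a scheme.

At a point with $s_1=0$, all the $s_i$ vanish, and then so do the $t_i$. Thus $q$ is proportional to $\fer$, and $H_4(\fer)=\fer'$.

In the chart $s_1=1$, the equations reduce to
\[
s_2^2=s_3^2=1,\qquad t_1=t_2=t_3=0,\qquad r=-s_2s_3 .
\]
They define four reduced points, namely those in the statement, and at each of them $H_4(q)=4\,\fer'$. A morphism between smooth varieties of the same dimension is \'etale at an isolated reduced point of a fiber.
\end{proof}

Let $E(u)$ be a quartic form in which the three monomials $u_i^2u_ju_k$ have non-zero coefficients $12e_i$. Let $\Lambda\subset\Pqd$ be the line parametrized by $\fer'+\tau E$.

\begin{Prop}\label{prop:branches}
Near $\fer$, the inverse image $\pi^{-1}(\Lambda)$ is a curve with four smooth branches. The orders of vanishing of $\tau$ on these branches are $2,3,3,3$.
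\end{Prop}

\begin{proof}
Since $H_4$ is quadratic and the characteristic is not $2$, we can absorb the factor of proportionality into $q$ by taking a square root. The formal germ of $\pi^{-1}(\Lambda)$ at $\fer$ is therefore defined by the $15$ equations
\[
H_4(q)=\fer'+\tau E
\]
at the point $(q,\tau)=(\fer,0)$.

By Lemma~\ref{lem:coef}, the linear parts of $R_i-1$, $M_{ij}$, $S_i$ at this point are
\[
(r_j-1)+(r_k-1),\qquad -m_{ji},\qquad s_i .
\]
These $12$ linear forms are independent and do not involve $t_1,t_2,t_3$. By the formal implicit function theorem, the corresponding $12$ equations express $r_i-1$, $m_{ij}$, $s_i$ as series in $K[[t_1,t_2,t_3,\tau]]$. These series lie in the ideal $(\tau)+I^2$, where $I=(t_1,t_2,t_3)$. The equation for $S_i$ then gives $s_i\equiv-2t_i^2$ modulo $(\tau)+I^3$. The three remaining equations, $T_i=e_i\tau$, become
\begin{equation}\label{eq:local}
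e_i\tau+t_jt_k+4t_i^3+\cdots=0\qquad(i=1,2,3),
\end{equation}
where the omitted terms lie in $(\tau^2)+\tau I+I^4$.

Solving the first of them gives $\tau$ as a series in $t_1,t_2,t_3$ with initial form $-t_2t_3/e_1$. After this substitution, the other two have initial forms proportional to
\[
t_3(e_1t_1-e_2t_2)\qquad\text{and}\qquad t_2(e_1t_1-e_3t_3).
\]
These two pairs of lines in $\mathbb{P}^2$ meet transversally in the four points
\[
[e_1^{-1},e_2^{-1},e_3^{-1}],\qquad[1,0,0],\qquad[0,1,0],\qquad[0,0,1].
\]
It follows that the germ consists of four smooth branches, with these tangent directions. Indeed, blow up the origin, divide both equations by the square of the equation of the exceptional plane, and apply the implicit function theorem at each of the four points.

On the first branch all the $t_i$ have order $1$, so $\tau$ has order $2$. On the branch tangent to the $t_i$-axis, $t_i$ has order $1$, while $t_j$ and $t_k$ have order at least $2$. The $i$-th equation in \eqref{eq:local} shows that $\tau$ times a unit equals $4t_i^3+O(t_i^4)$, so $\tau$ has order $3$.
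\end{proof}

We now prove the main theorem. For the monodromy, we use the standard strategy of finding a transposition by a local degeneration, as in \cite{Har}.

\begin{Thm}\label{thm:main}
The map $H_4$ is generically finite and separable, of degree $15$. Its monodromy group is $\mathfrak{S}_{15}$.
\end{Thm}

\begin{proof}
By Proposition~\ref{prop:five}, the morphism $\pi$ is \'etale at some point. It is therefore a finite \'etale cover, of some degree $d$, over a dense open set $U\subset\Pqd$. Choose $E$ in $U$ with $e_1e_2e_3\neq0$, and normalize the union of the components of $\pi^{-1}(\Lambda)$ that dominate $\Lambda$. The result is a smooth projective curve, possibly disconnected, of degree $d$ over $\Lambda$. Its points above $\tau=0$ are the branches of $\pi^{-1}(\Lambda)$ at the five points of Proposition~\ref{prop:five}. Counting the zeros of $\tau$ with Propositions~\ref{prop:five} and~\ref{prop:branches}, we find
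\[
d=(1+1+1+1)+(2+3+3+3)=15 .
\]

Let $G\subset\mathfrak{S}_{15}$ be the monodromy group. It is transitive, because $X$ is irreducible. As the characteristic is not $2$ or $3$, the four ramified branches have parameters $\tau^{1/2}$, $\tau^{1/3}$, $\tau^{1/3}$, $\tau^{1/3}$. Thus the automorphism $\tau^{1/6}\mapsto-\tau^{1/6}$ of $K((\tau^{1/6}))$ over $K((\tau))$ exchanges two sheets and fixes the other thirteen. Hence $G$ contains a transposition.

Next, $11$ divides the order of $G$. To see this, let $\mathcal{O}$ be the completed local ring of $\Pqd$ at $\fer'$, with fraction field $L$. The morphism $\pi$ is proper and its fiber over $\fer'$ is finite, so its base change to $\mathcal{O}$ is the spectrum of the product of the completed local rings of $X$ at the five points. Four factors equal $\mathcal{O}$. The fifth is a domain, since $X$ is smooth at $\fer$, and its tensor product with $L$ is therefore a field of degree $15-4=11$ over $L$. The absolute Galois group of $L$ thus acts on the sheets, through $G$, with an orbit of size $11$.

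Finally, call two sheets equivalent if they are equal or if their transposition lies in $G$. This is a $G$-invariant equivalence relation, so its classes have a common size $n>1$ dividing $15$. If $n$ were $3$ or $5$, the order of $G$ would divide $(3!)^5\,5!$ or $(5!)^3\,3!$, and neither number is divisible by $11$. Therefore $n=15$ and $G$ contains every transposition.
\end{proof}

The quotient of $\Pq$ by $PGL_3$ is birational to $\mathcal{M}_3$. Being dominant and equivariant, $H_4$ induces a dominant rational map $\overline{H}_4\colon\mathcal{M}_3\dashrightarrow\mathcal{M}_3$.

\begin{Cor}\label{cor:moduli}
The degree of $\overline{H}_4$ is $15$.
\end{Cor}

\begin{proof}
We use the classical fact that, in any characteristic, a general plane quartic $D$ has trivial stabilizer in $PGL_3$ (see \cite[Section~1]{Poo}). By equivariance, every orbit mapping to the orbit of $D$ meets the fiber $H_4^{-1}(D)$. It does so only once, since a projectivity carrying one point of the fiber to another fixes $D$. A general fiber of $\overline{H}_4$ therefore has $15$ points. Moreover, $\overline{H}_4$ is separable, because $H_4$ and the quotient map are.
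\end{proof}

\begin{Rem}
The expressions $t_jt_k+4t_i^3$ in \eqref{eq:local} are the partial derivatives of $t_1t_2t_3+t_1^4+t_2^4+t_3^4$. Over $\mathbb{C}$, this is Arnold's singularity $T_{4,4,4}$, whose Milnor number is $11$ (see \cite{AGV}). This agrees with the multiplicity of the Fermat quartic found in \cite{PT}; our proof does not use it.
\end{Rem}

\end{document}
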